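\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\AI}{A_\infty}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fuk}{{\sf Fuk}}
\newcommand{\MF}{{\sf MF}^{un}}
\newcommand{\F}{\mathcal{F}^{\bL}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
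\newcommand{\ev}{\operatorname{ev}}
\newcommand{\MCM}{\underline{\mathrm{MCM}}}

\title[Ungraded mirror symmetry for toric manifolds]{Ungraded homological mirror symmetry for monotone toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Homological Mirror Symmetry, with ungraded matrix factorizations as the $B$-model, for every compact monotone toric manifold, every field of characteristic 2 and every value of the potential: the localized mirror functor is an equivalence of split-closed derived categories. The real Lagrangian, which may have minimal Maslov number one, corresponds to multiplication by a square root of the potential. We show that this factorization split-generates for an arbitrary Laurent polynomial over a perfect field. For the mirror of $\CP^2$ this was conjectured by Amorim and Cho. As an application, we classify the objects of the derived ungraded Fukaya category of $\CP^n$.
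\end{abstract}

\maketitle

\section{Introduction}

Homological Mirror Symmetry predicts that the Fukaya category of a toric Fano manifold is equivalent to the category of matrix factorizations of a Laurent polynomial $W$. Both categories are normally $\Z/2$-graded, and this leaves no room for non-orientable Lagrangians. Amorim and Cho \cite{AC} proposed to work over a field $\K$ of characteristic two and to drop the grading on both sides. Their $B$-model is the category $\MF(W)$ of \emph{ungraded matrix factorizations}, that is, of square matrices $Q$ with $Q^2=W\cdot\Id$. Their main result \cite[Theorem 1.6]{AC} says that the localized mirror functor of \cite{CHL} gives an embedding
\begin{equation}\label{eq:AC}
D^\pi\Fuk_0(\CP^2)\to D^\pi\MF\Big(x+y+\frac1{xy}\Big).
\end{equation}
They conjectured that the mirror of $\RP^2$ split-generates the target, so that \eqref{eq:AC} is an equivalence \cite[Conjecture 4.5]{AC}.

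In this paper we prove the conjecture, and we establish the equivalence for all compact monotone toric manifolds.

We begin with the $B$-model. Consider the rings
$$A=\K[x_1^{\pm1},\dots,x_n^{\pm1}]\subset S=\K[u_1^{\pm1},\dots,u_n^{\pm1}],\qquad x_i=u_i^2.$$
If the coefficients of $W\in A$ are squares, which is automatic when $\K$ is perfect, then $W=w^2$ for a unique $w\in S$. Multiplication by $w$ on the free $A$-module $S$ is an ungraded matrix factorization of size $2^n$. We call it the \emph{Frobenius factorization} $\Phi_W=(S,w)$.

\begin{theorem}\label{thm:B}
Let $W\in A$ be any Laurent polynomial whose coefficients are squares. Then $\Phi_W$ split-generates $\MF(W)$. More precisely, for every object $E$, the sum $E^{\oplus 2^n}$ is isomorphic in the homotopy category to an iterated cone with at most $n+1$ layers, each a finite direct sum of copies of $\Phi_W$.
\end{theorem}

For $W=x+y+\frac1{xy}$ we have $w=u_1+u_2+\frac1{u_1u_2}$. Its matrix in the basis $(1,u_2^{-1},u_1^{-1},u_1^{-1}u_2^{-1})$ is
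$$\left(\begin{array}{cccc}
0&1&1&x^{-1}y^{-1}\\ y&0&x^{-1}&1\\ x&y^{-1}&0&1\\ 1&x&y&0
\end{array}\right),$$
which is the mirror of $\RP^2$ found in \cite{AC}. So Theorem \ref{thm:B} contains the conjecture.

We turn to the $A$-model. The objects of our category $\Fuk_\lambda(X)$ are monotone Lagrangians, orientable or not, with a rank one local system and a weak bounding cochain of degree zero (Definition \ref{def:brane}). Discs of Maslov index one are allowed. The simplest such cochain is a scalar $c\in\K$. It is forbidden by parity in the graded theory, and it adds $c^2$ to the value of the potential.

Let $X$ be a compact monotone toric manifold, $\bL$ its monotone torus fiber and $R$ its real Lagrangian. By \cite{CO}, the potential of $\bL$ is $W=\sum_jx^{\nu_j}$, where the $\nu_j$ are the primitive generators of the fan.

\begin{theorem}\label{thm:real}
For every $c\in\K$, the real Lagrangian with bounding cochain $c$ is an object $R_c$ of $\Fuk_{c^2}(X)$, and the localized mirror functor $\F$ sends it to $\Phi_{W-c^2}$.
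\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be any compact monotone toric manifold, $\K$ any field of characteristic two, and $\lambda\in\K$. Then
$$D^\pi\F: D^\pi\Fuk_\lambda(X)\to D^\pi\MF(W-\lambda)$$
is an equivalence. These categories are non-zero if and only if $\lambda=c^2$ for some $c\in\K$, and in that case $R_c$ split-generates.
\end{theorem}

For toric manifolds, this also answers the question in \cite{AC} of which values $\lambda$ carry a non-trivial Fukaya category. Over an algebraically closed field, the equivalence depends on the toric structure only through a dimension count.

\begin{theorem}\label{thm:torus}
Let $\K$ be algebraically closed of characteristic two and let $\lambda\in\K$. Let $\bL$ be a monotone Lagrangian torus in a closed, simply connected, monotone symplectic manifold $X$, and assume that its potential $W$ has isolated critical points. Then $D^\pi\F$ restricts to an equivalence from a subcategory split-generated by objects supported on $\bL$ onto $D^\pi\MF(W-\lambda)$. If $\dim\Jac(W)=\dim H^*(X;\K)$, this subcategory is all of $D^\pi\Fuk_\lambda(X)$.
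\end{theorem}

Another question in \cite{AC} is whether $\MF(W)$ is a singularity category. We show that its homotopy category is the singularity category of the inseparable double cover $t^2=W$ (Proposition \ref{prop:sing}). Together with Theorem \ref{thm:main} this gives a classification.

\begin{theorem}\label{thm:CPn}
Let $\K$ be algebraically closed of characteristic two. Every object of $D^\pi\Fuk_\lambda(\CP^n)$ is a finite direct sum of indecomposable objects. Up to isomorphism there are exactly $n+1$ of these if $n$ is even, and $(n+1)/2$ if $n$ is odd.
\end{theorem}

We end this introduction by comparing these results with earlier work. In the $\Z/2$-graded setting, Evans--Lekili \cite{EL} proved that the torus fiber split-generates, and its image under the mirror functor was determined in \cite{CHL,Sm1}. Smith \cite{Sm3} identified the summands associated with a general monotone torus. As pointed out in \cite{Sm2}, graded generation does not imply ungraded generation.

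In the ungraded setting, Tonkonog \cite{To} proved that $\RP^n$ split-generates $\Fuk_0(\CP^n)$. The strongest result we know is that of Smith \cite[Theorem E]{Sm2}: the real Lagrangian split-generates the ungraded category with $\lambda=0$ when the minimal Chern number of $X$ is at least two. Minimal Chern number one is explicitly left out there, and no equivalence with $\MF(W)$ is given. We do not use that theorem, but we do rely on Smith's computation of the closed-open map of a torus (Theorem \ref{thm:smith}). The strips behind Theorem \ref{thm:real} were classified by Alston--Amorim \cite{AA}, whose Floer differential already displays the square roots of the monomials of $W$. We do not treat non-monotone symplectic forms or bounding cochains of positive degree.

Section 2 contains the algebra and the proof of Theorem \ref{thm:B}. In Section 3 we set up the Fukaya category and prove Theorem \ref{thm:torus}. Section 4 treats toric manifolds and proves Theorems \ref{thm:real} and \ref{thm:main}, and Section 5 treats projective spaces. The analysis of disc bubbling is postponed to Section 6.

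\section{Generators of the category of ungraded matrix factorizations}

Throughout, $\K$ has characteristic two. An object of $\MF(W)$ is a finitely generated free $A$-module $E$ with an endomorphism $Q$ such that $Q^2=W\cdot\Id$. Morphisms $(E,Q)\to(E',Q')$ are $A$-linear maps, with differential $df=Q'f+fQ$. The cone of a closed morphism $f$ is $E\oplus E'$ with the matrix $\left(\begin{smallmatrix}Q&0\\f&Q'\end{smallmatrix}\right)$. The homotopy category $H(\MF(W))$ is thus triangulated with trivial shift, and $D^\pi\MF(W)$ is its idempotent completion. We write $\Hom_H$ for morphisms in the homotopy category.

Differentiating $Q^2=W\cdot \Id$ gives $d(\partial_iQ)=\partial_iW\cdot\Id$. Hence the partial derivatives of $W$ act by zero on $H(\MF(W))$. We put $\Jac(W)=A/(\partial_1W,\dots,\partial_nW)$. Recall that $A$ and $S$ have global dimension $n$, and that their finitely generated projective modules are free \cite{Sw}.

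We write $\MF_S(0)$ for the analogous category over $S$ with potential zero. Its objects are free differential modules $(D,\delta)$. The next lemma is a form of the flag resolutions of differential modules; compare \cite{ABI}.

\begin{lemma}\label{lem:flag}
Every object of $\MF_S(0)$ is isomorphic in the homotopy category to an iterated cone with at most $n+1$ layers, each a free module with zero differential.
\end{lemma}
\begin{proof}
Suppose first that $H(D)=0$, and let $Z=\ker\delta$. The exact sequence $0\to Z\to D\to Z\to0$ gives $\mathrm{Ext}^1(Z,-)\cong\mathrm{Ext}^{n+1}(Z,-)=0$. So the sequence splits and $D$ is contractible.

In general, choose a finite free resolution $0\to P_\ell\to\dots\to P_0\to H(D)\to 0$ with $\ell\le n$. Lift $P_0\to H(D)$ to a closed morphism $(P_0,0)\to(D,\delta)$, and let $D'$ be its cone. Then $H(D')=\ker(P_0\to H(D))$, which has a shorter resolution, and $D$ is the cone of a morphism $D'\to(P_0,0)$. Induction on $\ell$ finishes the proof.
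\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Define $G:\MF_S(0)\to\MF(W)$ by $G(D,\delta)=(D,\delta+w)$, where $D$ is regarded as an $A$-module. Since $w$ commutes with $S$-linear maps, $(\delta+w)^2=W$, and the inclusion of $S$-linear maps into $A$-linear maps commutes with the differentials. Thus $G$ is a differential functor. It preserves cones and sends $(S,0)$ to $\Phi_W$.

Given $(E,Q)$, put $D=S\otimes_AE$ and $\delta=1\otimes Q+w\otimes1$. Then $\delta^2=W+w^2=0$, and
$$G(D,\delta)=(S\otimes_AE,1\otimes Q)\cong(E,Q)^{\oplus2^n}.$$
Now apply $G$ to the iterated cone given by Lemma \ref{lem:flag}.
\end{proof}

Theorem \ref{thm:B} is in the spirit of the generation of derived categories by Frobenius pushforwards \cite{BILMP}. Next we compute the endomorphisms of the generator. For the mirror of $\CP^2$ this is \cite[Theorem 1.5]{AC}.

\begin{prop}\label{prop:end}
Suppose that $\Jac(w)=S/(\partial w/\partial u_1,\dots,\partial w/\partial u_n)$ is finite dimensional. Then multiplication by elements of $S$ induces an algebra isomorphism $\Jac(w)\cong\Hom_H(\Phi_W,\Phi_W)$.
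\end{prop}
\begin{proof}
Let $\theta:S\to A$ be the coefficient of $u_1\cdots u_n$ in the basis of square-free monomials. The pairing $\theta(ab)$ is perfect. Hence $\End_A(S)$ is free of rank one over
$$S\otimes_AS=S[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2),\qquad\epsilon_i=u_i\otimes1+1\otimes u_i.$$
The differential is multiplication by
$$w(u+\epsilon)+w(u)=\sum_i\frac{\partial w}{\partial u_i}\epsilon_i+(\text{terms of higher degree in }\epsilon).$$
Filter by degree in $\epsilon$. The leading term is the Koszul complex of the partial derivatives of $w$. By our assumption its cohomology is $\Jac(w)$, concentrated in degree $n$, so the spectral sequence collapses. The part of degree $n$ is the common annihilator of the $\epsilon_i$, which is the subalgebra $\End_S(S)=S$. Thus $S$ surjects onto the cohomology, with kernel the Jacobian ideal.
\end{proof}

The value $\lambda$ in $\MF(W-\lambda)$ matters only modulo squares, since we may replace $Q$ by $Q+c$. The non-squares are dealt with as follows.

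\begin{lemma}\label{lem:nonsquare}
If $W$ has coefficients in $\mathbb F_2$ and $\lambda\in\K$ is not a square, then every object of $\MF(W-\lambda)$ is contractible.
\end{lemma}
\begin{proof}
Completing $\lambda$ to a $2$-basis of $\K$, we obtain a derivation $\partial$ of $\K$ with $\partial\lambda=1$. Apply it to the coefficients in the matrix equation $Q^2=(W-\lambda)\Id$. The result is $d(\partial Q)=\Id$.
\end{proof}

The next statement is a characteristic two counterpart of Kn\"orrer's description of double branched covers \cite{Kn}. We write $\MCM$ for the stable category of maximal Cohen--Macaulay modules. For a Gorenstein ring it is equivalent to the singularity category \cite{Bu}.

\begin{prop}\label{prop:sing}
For any $W\in A$, put $B=A[t]/(t^2-W)$. Then $H(\MF(W))\simeq\MCM(B)$.
\end{prop}
\begin{proof}
A finitely generated $B$-module is maximal Cohen--Macaulay if and only if it is projective, hence free, over $A$. Letting $t$ act by $Q$ identifies such modules with ungraded factorizations, and $B$-linear maps with closed morphisms.

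An exact morphism $Q'h+hQ$ factors through the free $B$-module $B\otimes_AE$, as the composite of the $B$-linear maps $e\mapsto t\otimes e+1\otimes Qe$ and $b\otimes e\mapsto b\,h(e)$. Conversely, $B$ corresponds to $\left(\begin{smallmatrix}0&W\\1&0\end{smallmatrix}\right)$, which is contracted by $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. So every map factoring through a projective $B$-module is exact. Finally, short exact sequences of these modules split over $A$, so they are exactly the cone sequences.
\end{proof}

We conclude this section with a second set of generators. Assume that $\K$ is algebraically closed. For $\rho\in(\K^*)^n$, let $I_\rho\subset A$ be the corresponding maximal ideal and put $c_\rho=\sqrt{W(\rho)}$. The \emph{fiber} of $(E,Q)$ at $\rho$ is the differential vector space
$$E|_\rho=(E/I_\rho E,\ Q+c_\rho).$$
We say that $P$ \emph{represents the fiber at $\rho$} if there is an isomorphism $\Hom_H(P,E)\cong H(E|_\rho)$, natural in $E$. Part (2) below is an ungraded version of a theorem of Dyckerhoff \cite{Dy}.

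\begin{lemma}\label{lem:fiber}\hfill
\begin{enumerate}
\item Let $P=P^0\oplus\dots\oplus P^n$ be a factorization of $W$, with $P^0=A$ and
$$Q_P=\partial+c_\rho+(\text{terms of negative degree}),$$
where $\partial$ has degree one and $(P^\vee,\partial^\vee)$ is a free resolution of $A/I_\rho$. Then $P$ represents the fiber at $\rho$.
\item Suppose that $\Jac(W)$ is finite dimensional, and that $P_\rho$ represents the fiber at $\rho$ for each critical point $\rho$. Then the $P_\rho$ split-generate $\MF(W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p$ be the generator of $P^0$, so that $\partial p\in I_\rho P^1$. The map
$$\pi:\Hom_A(P,E)\to E|_\rho,\qquad f\mapsto f(p)\bmod I_\rho,$$
is then a surjective chain map, natural in $E$. Give $\Hom_A(P^k,E)$ degree $k$. The differential is $d_0+d'$, where $d_0f=f\partial$ lowers the degree by one and $d'$ does not lower it. The kernel of $\pi$ is graded, and it is $d_0$-acyclic by the hypothesis on $\partial^\vee$.

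Let $z$ be a cycle in this kernel. Its lowest component is $d_0$-closed, so it equals $d_0y$ for some homogeneous $y\in\ker\pi$. The cycle $z+dy$ starts in a higher degree. After finitely many steps we reach zero. So $\ker\pi$ is acyclic and $\pi$ is a quasi-isomorphism.

(2) Fix $E$. For a bounded complex $G$ of finitely generated free $A$-modules, $E\otimes G$ with the map $Q\otimes1+1\otimes d_G$ is a factorization of $W$. This defines an exact functor from the bounded derived category of $A$ to $H(\MF(W))$.

Take for $G$ the Koszul complex of $\partial_1W,\dots,\partial_nW$. Since these elements act by zero on every object, $E\otimes G\cong E^{\oplus2^n}$. On the other hand, $G$ resolves the finite length module $\Jac(W)$. So it is an iterated cone of the Koszul complexes $G_\rho$ of $x_1-\rho_1,\dots,x_n-\rho_n$, with $\rho$ critical.

Up to shift, $G_\rho^\vee$ also resolves $A/I_\rho$. The argument in (1) therefore shows that the projection
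$$\Hom_A(E\otimes G_\rho,E')\to\Hom_\K(E|_\rho,E'|_\rho)$$
is a quasi-isomorphism. Thus $\Hom_H(E\otimes G_\rho,E')\cong H(E|_\rho)^\vee\otimes H(E'|_\rho)$, naturally in $E'$. By the Yoneda lemma, $E\otimes G_\rho$ is a finite direct sum of copies of $P_\rho$.
\end{proof}

\section{Fukaya category and localized mirror functor with bounding cochains of degree zero}

Let $X$ be a closed, simply connected, monotone symplectic manifold of dimension $2n$. All Lagrangians $L$ are closed, connected and monotone: $\omega=\kappa\mu$ on $\pi_2(X,L)$, where $\mu$ is the Maslov index and $\kappa>0$ depends only on $X$. We follow the construction of the monotone Fukaya category in \cite{Se,Sh}. As in \cite{AC,Sm2}, the usual algebra of $\AI$-categories applies without gradings or signs.

For a compatible almost complex structure $J$, let $\N_k$ be the moduli space of $J$-holomorphic discs of Maslov index $k$ with boundary on $L$ and one boundary marked point. Let $\ev:\N_k\to L$ be the evaluation map. The expected dimension of $\N_k$ is $n+k-2$, and $\N_1$ is compact because its elements have minimal area. Let $L^\circ\subset L$ be the set of points $p$ such that
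\begin{enumerate}
\item[(a)] $p\notin\ev(\N_1)$;
\item[(b)] $p$ lies on no $J$-holomorphic sphere of Chern number one;
\item[(c)] the discs in $\N_2$ over $p$ are regular, and $p$ is a regular value of $\ev$ on $\N_2$.
\end{enumerate}
By Gromov compactness, $\ev:\N_2\to L$ is proper over the open set defined by (a) and (b). So $L^\circ$ is open, and finitely many elements of $\N_2$ lie over each of its points. We call $J$ \emph{admissible} for $L$ if all discs in $\N_1$ are regular and $L^\circ$ is dense.

\begin{defn}\label{def:brane}
A \emph{brane of value $\lambda$} is a tuple $Y=(L,J,\xi,c)$, where $J$ is admissible for $L$, $\xi$ is a rank one local system on $L$ over $\K$, and $c:L^\circ\to\K$ is a function satisfying
\begin{align}
c(\gamma(0))+c(\gamma(1))&=\sum_{(t,v)\in[0,1]\times\N_1,\ \gamma(t)=\ev(v)}\xi(\partial v),\label{eq:mc1}\\
c(p)^2+\sum_{v\in\N_2,\ \ev(v)=p}\xi(\partial v)&=\lambda.\label{eq:mc2}
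\end{align}
Here $\xi(\partial v)$ is the holonomy, $p$ is any point of $L^\circ$, and $\gamma$ is any path in $L$ with ends in $L^\circ$ that is transverse to $\ev:\N_1\to L$.
\end{defn}

These equations are a concrete form of the weak Maurer--Cartan equation of \cite{FOOO} for a cochain of degree zero. If $L$ has minimal Maslov number at least two, a generic $J$ is admissible and \eqref{eq:mc1} says that $c$ is constant. Equation \eqref{eq:mc2} then reads $W_L(\xi)+c^2=\lambda$, where $W_L$ is the disc potential. Taking $c=0$ gives the objects of the ungraded category considered in \cite{To,Sm2}.

We choose Floer and perturbation data as in \cite{Sh}. They depend only on the pairs $(L,J)$, and the almost complex structure equals $J$ along every boundary arc labelled by $(L,J)$. We require the endpoints of all Hamiltonian chords to lie in the sets $L^\circ$. Let $\n_k$, for $k\ge1$, be the usual count of rigid polygons with $k$ inputs, weighted by parallel transport. Define $C:CF(Y_0,Y_1)\to CF(Y_0,Y_1)$ on a chord $y$ by
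$$Cy=\big(c_0(y(0))+c_1(y(1))\big)\,y,$$
and put
$$\m_1=\n_1+C,\qquad\m_k=\n_k\quad(k\ge2).$$

\begin{prop}\label{prop:floer}\hfill
\begin{enumerate}
\item If $Y_0$ and $Y_1$ have values $\lambda_0$ and $\lambda_1$, then $\m_1^2=(\lambda_0+\lambda_1)\Id$ on $CF(Y_0,Y_1)$. The $\AI$ relations with at least two inputs hold for branes of arbitrary values.
\item Each brane $Y$ has a cocycle $e_Y\in CF(Y,Y)$ such that $\m_2(e_Y,-)$ and $\m_2(-,e_Y)$ are homotopic to the identity.
\item Let $T_1,\dots,T_r$ be branes of value $\lambda$ supported on a torus. If $1\in QH^*(X)$ lies in the sum of the images of the open-closed maps $\OC:HH_*(CF(T_i,T_i))\to QH^*(X)$, then the $T_i$ split-generate every brane of value $\lambda$.
\end{enumerate}
Parts (1) and (2) also hold with coefficients in a commutative $\K$-algebra.
\end{prop}

The proof is given in Section 6. By (1) and (2), the branes of value $\lambda$ form a cohomologically unital $\AI$-category, which we denote by $\Fuk_\lambda(X)$. Different Floer and perturbation data give quasi-equivalent categories, by the usual device of including both choices in one category \cite[Section 10a]{Se}.

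\begin{remark}
Adding a constant $a$ to all the functions $c$ changes none of the operations, so $\Fuk_\lambda(X)\cong\Fuk_{\lambda+a^2}(X)$. Theorem \ref{thm:main} would be false without these constants. Indeed, an equator in $\CP^1$ has non-zero Floer cohomology only for the trivial local system, whose potential is $0$, whereas $\MF(x+x^{-1}-1)$ is non-zero by Proposition \ref{prop:end}.
\end{remark}

Now fix a monotone torus $\bL\subset X$ with a generic $J$, and identify $\K[H_1(\bL;\Z)]$ with $A$. Let $\mathbf L$ be $\bL$ with $c=0$ and the local system over $A$ of holonomy $\gamma\mapsto x^\gamma$. Its value is the potential $W$, which has coefficients in $\mathbb F_2$. Following \cite{CHL,AC}, we set
$$\F(Y)=\big(CF(\mathbf L,Y),\m_1\big),\qquad\F(y_1,\dots,y_k)=\m_{k+1}(-,y_1,\dots,y_k).$$
By Proposition \ref{prop:floer}, this is a cohomologically unital $\AI$-functor $\Fuk_\lambda(X)\to\MF(W-\lambda)$.

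For the rest of this section $\K$ is algebraically closed. For $\rho\in(\K^*)^n$, let $T_\rho$ be $\bL$ with holonomy $\rho$ and bounding cochain $c_\rho=\sqrt{W(\rho)-\lambda}$. All the $T_\rho$ belong to the same category $\Fuk_\lambda(X)$, and by construction
\begin{equation}\label{eq:fiber}
CF(T_\rho,Y)=\F(Y)|_\rho.
\end{equation}
For $Y=T_\rho$, the graded version of the next result is in \cite{CHL,Sm1}.

\begin{prop}\label{prop:ff}
The factorization $P_\rho=\F(T_\rho)$ represents the fiber at $\rho$. For every object $Y$ of $\Fuk_\lambda(X)$, the map
$$\F:HF(T_\rho,Y)\to\Hom_H(P_\rho,\F(Y))$$
is an isomorphism.
\end{prop}
\begin{proof}
We take the Floer datum of $(\bL,\bL)$ to come from a small perfect Morse function with critical points in $\bL^\circ$, and we grade $P_\rho$ by the Morse index. By Oh's description of the monotone Floer differential \cite{Oh2},
$$\n_1=\partial+\partial_1+\partial_2+\cdots,$$
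where $\partial_k$ has degree $1-2k$ and $\partial$ is the local Floer differential. The latter computes the cohomology of $\bL$ with coefficients in the rank one local system over $A$ of holonomy $\gamma\mapsto x^\gamma\rho(\gamma)^{-1}$. The dual complex computes the homology of the universal cover $\mathbb R^n$, so it is a free resolution of $A/I_\rho$. Since $C=c_\rho$, Lemma \ref{lem:fiber}(1) gives the first statement.

Together with \eqref{eq:fiber}, this shows that the source and the target of our map have the same finite dimension. Let $e\in P_\rho|_\rho$ be the unit cocycle of $T_\rho$. Reducing modulo $I_\rho$ and evaluating at $e$ is a chain map
$$\Hom_A(P_\rho,\F(Y))\to CF(T_\rho,Y).$$
It sends $\F(y)$ to $\m_2(e,y)$, which is cohomologous to $y$ when $y$ is closed. So our map is injective, and hence bijective.
\end{proof}

On $CF(T_\rho,T_\rho)$ we have $C=c_\rho+c_\rho=0$. This $\AI$-algebra and its string maps are therefore those of the usual monotone Fukaya category, with the grading forgotten. In particular the following result applies to them.

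\begin{theorem}[Smith]\label{thm:smith}
Suppose that $\Jac(W)$ is finite dimensional. There is a surjective algebra homomorphism $QH^*(X)\to\Jac(W)$ \cite[Theorem A]{Sm3}. For each critical point $\rho$, the closed-open map
$$\CO_\rho:QH^*(X)\to HH^*(CF(T_\rho,T_\rho))$$
has the same kernel as the composite of this homomorphism with the localization of $\Jac(W)$ at $\rho$ \cite[Corollary H]{Sm2}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $\mathcal T\subset D^\pi\Fuk_\lambda(X)$ be split-generated by the $T_\rho$ with $\rho$ critical. By Proposition \ref{prop:ff}, the exact functor $D^\pi\F$ is fully faithful on these generators, hence on $\mathcal T$. Their images split-generate the target, by Lemma \ref{lem:fiber}(2). So $\mathcal T\simeq D^\pi\MF(W-\lambda)$.

If $\dim\Jac(W)=\dim H^*(X;\K)$, the homomorphism in Theorem \ref{thm:smith} is an isomorphism. Hence the kernels of the $\CO_\rho$ intersect in zero. The map $\CO_\rho$ is the transpose of the open-closed map of $T_\rho$ with respect to the Poincar\'e pairing (see \cite[Proposition 2.6]{Sh}, and \cite{Sm2,Sm3} for arbitrary fields). So the images of these open-closed maps span $QH^*(X)$. Proposition \ref{prop:floer}(3) now shows that $\mathcal T$ is the whole category.
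\end{proof}

\section{First example: toric manifolds}

Let $X$ be a compact monotone toric manifold with complex structure $J_0$ and complex conjugation $\tau$, whose fixed locus is $R$. We identify the open orbit with $(\C^*)^n$, so that $\bL=(S^1)^n$ and $R\cap\bL=\{\pm1\}^n$. The field $\K$ is again any field of characteristic two.

A disc $v$ with boundary on $R$ doubles to a sphere $\hat v$ with $c_1(\hat v)=\mu(v)$ and twice the area. So $R$ is monotone, but it may bound discs of Maslov index one, and these need not be regular for $J_0$. We therefore perturb $J_0$ among compatible structures that are \emph{anti-invariant}, meaning $\tau^*J=-J$. The cancellation of conjugate discs below is the standard mechanism for real Lagrangians, as in \cite{FOOOZ,AA}. For transversality with anti-invariant $J$, compare \cite{We}.

\begin{lemma}\label{lem:real}
A generic anti-invariant $J$ is admissible for $R$ and satisfies $R\cap\bL\subset R^\circ$. For such $J$ and any constant $c$, the trivial local system gives a brane $R_c=(R,J,1,c)$ of value $c^2$.
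\end{lemma}
\begin{proof}
Spheres of Chern number one are simple. Consider the following three kinds of marked curves.
\begin{enumerate}
\item[(i)] Discs $v\in\N_1\cup\N_2$ whose double is simple. This includes all of $\N_1$.
\item[(ii)] Spheres of Chern number one whose image is not $\tau$-invariant, with a marked point.
\item[(iii)] Spheres $g$ of Chern number one such that $\tau g=g\sigma$ for an anti-holomorphic involution $\sigma$, with a marked point not fixed by $\sigma$.
\end{enumerate}
In case (ii) there is an injective point whose image is not on the conjugate curve. In cases (i) and (iii) the real sphere has an injective point that is not fixed by the involution of its domain. In each case the image $q$ of this point is not in $R$. Any variation of $J$ supported near $q$ extends to an anti-invariant one. The added part, supported near $\tau(q)$, misses the curve in cases (i) and (ii), and makes the equivariant counterpart of the same change in case (iii).

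The argument of \cite[Propositions 3.2.1 and 3.4.2]{MS} therefore applies. The universal moduli spaces are smooth, and their evaluation maps are submersions, to $R$ in case (i) and to $X$ in cases (ii) and (iii).

Fix a countable dense subset $\Sigma\subset R$ containing $R\cap\bL$. For generic anti-invariant $J$, all three moduli spaces are regular and their evaluation maps are transverse to each $p\in\Sigma$. The space $\N_1$ has dimension $n-1$, so $p$ satisfies (a). The spaces (ii) and (iii) have dimensions $2n-2$ and $n$, both less than $2n$, so they miss $p$. The only remaining way for a sphere of Chern number one to pass through $p$ is at a fixed point of $\sigma$. It would then be the double of a disc in $\N_1$ through $p$. Hence $p$ satisfies (b).

At any point satisfying (b), a disc in $\N_2$ has a simple double, since otherwise the double would cover a sphere of Chern number one through that point. So $p$ satisfies (c), and $\Sigma\subset R^\circ$.

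Normalize the marked point of a disc to be $1$, and put $\bar v(z)=\tau v(\bar z)$. This involution of $\N_k$ preserves $\ev$, and it has no fixed point with simple double. Indeed, $\bar v=v\circ\phi$ for an automorphism $\phi$ of the disc would give $\hat v(1/z)=\hat v(\phi(z))$. For $|z|<1$ the points $1/z$ and $\phi(z)$ lie in opposite hemispheres, which contradicts simplicity. Thus the sums in \eqref{eq:mc1} and \eqref{eq:mc2} each have an even number of terms equal to $1$, and they vanish.
\end{proof}

We take the structures on $R$ and on $\bL$ generic and close to $J_0$, with $R\cap\bL$ contained in both $R^\circ$ and $\bL^\circ$. For the pair $(\bL,R)$ we use the zero Hamiltonian and a generic path $J_t$ close to $J_0$.

\begin{proof}[Proof of Theorem \ref{thm:real}]
We first recall from \cite[Section 4]{AA} the strips for $J_0$. Reflecting a strip in $R$ gives a disc with boundary on $\bL$, of twice the area, whose Maslov index is twice the index of the strip. By the classification of discs of Maslov index two \cite{CO}, the strips of index one starting at $p\in R\cap\bL$ are halves of the discs $z\mapsto z^{\nu_j}\cdot p$, one for each $j$. They are regular: in a toric chart, each is the product of a half disc in $\C$ with constant strips at transverse intersection points.

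We claim that the same count holds for $J_t$ close enough to $J_0$. The doubling argument is topological, so strips of index one have area $\kappa$ for every $J_t$. This is the least possible area of a non-constant strip, disc or sphere. A Gromov limit of such strips as $J_t\to J_0$ is therefore either a strip of index one, or a constant strip with a disc of Maslov index one on $R$ attached.

In the second case we would obtain a rational curve $Z$ with $c_1(Z)=1$ that meets the open orbit. Its intersection numbers $d_j$ with the toric divisors would satisfy
$$d_j\ge0,\qquad\sum_jd_j=1,\qquad\sum_jd_j\nu_j=0,$$
which is impossible. The claim now follows from regularity and the implicit function theorem.

The preimage of $R\cap\bL$ in the universal cover $\mathbb R^n$ of $\bL$ is $\frac12\Z^n$. It is a $\K$-basis of $CF(\mathbf L,R_c)$, and $A$ acts by deck transformations. Writing $u^a$ for the point $a/2$ identifies this $A$-module with $S$. The boundary on $\bL$ of the $j$-th strip is half of the boundary of a disc of weight $x^{\nu_j}$, so this strip acts as multiplication by $u^{\nu_j}$. Hence $\m_1$ is multiplication by $\sum_ju^{\nu_j}+c$, which is the square root of $W-c^2$.
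\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\overline\K$ be an algebraic closure of $\K$. The manifold $X$ is simply connected, and $QH^*(X;\overline\K)\cong\Jac(W)\otimes_\K\overline\K$; see \cite[Section 1.3]{Sm2} for this statement in arbitrary characteristic. By Theorem \ref{thm:torus}, the functor $\F$ is cohomologically full and faithful over $\overline\K$.

Every brane over $\K$ gives a brane over $\overline\K$. The morphism complexes on both sides, and the map between them, change by applying $-\otimes_\K\overline\K$. Hence $\F$ is cohomologically full and faithful over $\K$, and so is $D^\pi\F$.

If $\lambda$ is not a square, the target is zero by Lemma \ref{lem:nonsquare}, and therefore so is the source. If $\lambda=c^2$, then $\F(R_c)$ split-generates the target by Theorems \ref{thm:real} and \ref{thm:B}. So $D^\pi\F$ is an equivalence and $R_c$ split-generates the source. Finally, Proposition \ref{prop:end} gives $HF(R_c,R_c)\cong\Jac(W)\neq0$.
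\end{proof}

\begin{remark}
For minimal Chern number at least two, the last isomorphism agrees with Haug's computation of the Floer cohomology of $R$ \cite{Ha}. Under it, the map $\alpha\mapsto\alpha\cdot\Id$ of \cite[Theorem 1.5]{AC} becomes $x_i\mapsto x_i^2$. It is thus an isomorphism exactly when $\Jac(W)$ is reduced. This is the mirror of Tonkonog's description of the closed-open map of $R$ by the Frobenius map \cite{To}.
\end{remark}

\section{Second example: projective spaces}

Let $\K$ be algebraically closed, and write $n+1=2^km$ with $m$ odd. Put
$$B_0=\K[t]/(t^2),\qquad B_k=\K[[z,t]]/(t^2+z^{2^k+1})\quad(k\ge1).$$

\begin{prop}\label{prop:CPn}
For every $\lambda$, the category $D^\pi\Fuk_\lambda(\CP^n)$ is equivalent to the product of $m$ copies of $\MCM(B_k)$.
\end{prop}
\begin{proof}
Here $W=x_1+\dots+x_n+\frac1{x_1\cdots x_n}$ and $\Jac(W)=\K[x]/(x^{n+1}-1)$. There are $m$ critical points, each with local Jacobian ring $\K[z]/(z^{2^k})$. The hypersurface $t^2=W-\lambda$ has one singular point over each of them, and no others.

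By Theorem \ref{thm:main} and Proposition \ref{prop:sing}, our category is the idempotent completion of the singularity category of this hypersurface. For isolated singularities, that is the product of the categories $\MCM$ of the completed local rings at the singular points \cite{Or,KMV}.

Fix one of these points. A substitution $t\mapsto t+h(x)$ adds an arbitrary square to $W$ and leaves the Jacobian ring unchanged. So we may bring the quadratic part of $W$ to the form $y_1y_2+\dots+y_{2r-1}y_{2r}$. Here $n-2r$ is the embedding dimension of the local Jacobian ring, which is $0$ if $k=0$ and $1$ otherwise. By the splitting lemma \cite{GK}, the equation becomes
$$t^2+y_1y_2+\dots+y_{2r-1}y_{2r}+g(z),$$
where $g$ and $z$ are absent if $k=0$.

If $k\geq1$, another substitution in $t$ removes the even powers of $z$ from $g$. Since $g'$ vanishes to order $2^k$, we then have $g=z^{2^k+1}\cdot(\text{unit})$. The exponent is odd, so the unit can be absorbed into $z$. Finally, Kn\"orrer periodicity, which holds in characteristic two \cite{So}, removes the terms $y_{2i-1}y_{2i}$.
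\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CPn}]
Each $\MCM(B_k)$ is a Krull--Schmidt category. The only non-free indecomposable $B_0$-module is $\K$, which gives $m=n+1$ indecomposables for $n$ even.

For $k\ge1$, the ring $B_k=\K[[s^2,s^{2^k+1}]]$ has multiplicity two. By \cite{Ba}, its indecomposable maximal Cohen--Macaulay modules are the rings $\K[[s^2,s^{2j+1}]]$ with $0\le j\le2^{k-1}$. They are pairwise non-isomorphic, and only the last is free. This gives $2^{k-1}m=(n+1)/2$ indecomposables for $n$ odd.
\end{proof}

\section{Proof of Proposition \ref{prop:floer}}

The corresponding statements for branes of equal value, with $c=0$ and no discs of Maslov index one, are proved in \cite[Section 2]{Sh}, following \cite{Se,Ab}. We use the same moduli spaces. Their domains are:
\begin{itemize}
\item strips, and discs with one output and at least two inputs;
\item discs with a single output, with or without an interior constraint, which define the length zero closed-open map $\CO^0$ and the unit;
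\item the one-parameter families of strips which show that the unit acts as the identity up to homotopy;
\item discs with two outputs, which define the coproduct $\Delta$;
\item the annuli, and their degenerations, which give the Cardy relation.
\end{itemize}
In each case every boundary circle has a puncture. Since $X$ is simply connected and the Lagrangians are monotone, the asymptotics and the index determine the topological energy. So all our counts are finite sums. The only issue is the bubbling of discs.

We impose one more generic condition on the data: each boundary arc of a rigid curve is transverse to $\ev:\N_1\to L$. This is possible because evaluation at a boundary point is a submersion on the universal moduli spaces. The ends of an arc converge to points of $L^\circ$, which lie outside the compact set $\ev(\N_1)$. So there are finitely many intersections.

\begin{lemma}\label{lem:ends}
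The zero-dimensional moduli spaces above are compact. The ends of the one-dimensional ones are of the following types:
\begin{enumerate}
\item[(I)] the usual ends, where a strip breaks off or the domain reaches the boundary of its parameter space;
\item[(II)] one end for each triple $(\varphi,z,v)$, where $\varphi$ is a rigid curve of the same family, $z$ is a boundary point of its domain, $v\in\N_1$, and $\varphi(z)=\ev(v)$;
\item[(III)] only for strips of index two from a chord $y$ to itself, modulo translation: one end for each disc in $\N_2$ over $y(0)$ or over $y(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a Gromov limit in a moduli space of dimension $d\le1$. Limits without disc bubbles are treated as in \cite{Sh}: sphere bubbles have codimension at least two, and the remaining limits are of type (I).

Suppose that there are disc bubbles. Remove every bubble tree rooted at a disc, and collapse any constant strip that becomes unstable. The removed trees have total Maslov index $a\ge1$.

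Suppose first that a stable configuration remains. It is a possibly broken solution of the same problem, with expected dimension at most $d-a$. Each breaking lowers this dimension by one, and each sphere bubble by at least two. By regularity, $d=a=1$ and what remains is an unbroken rigid curve $\varphi$. So there was a single bubble, a disc of Maslov index one. It was not attached to a constant strip, by condition (a) at the endpoints of the chords. This is a configuration of type (II).

Otherwise we are counting strips modulo translation, and only a constant strip on a chord $y$ remains. Then $a$ is the index of the original strips, so $a\le2$. The trees are attached at $y(0)$ or $y(1)$. Conditions (a) and (b) leave only a single disc of Maslov index two, which is type (III).

In type (II), both components are regular and meet transversally. The gluing theorem for a boundary node (see \cite{BC,FOOO}) shows that each such configuration is the limit of exactly one end. The same holds in type (III), by condition (c) and \cite{Oh1}.
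\end{proof}

We now count the ends of type (II) for a fixed rigid curve $\varphi$. The weight of the end $(\varphi,z,v)$ is the weight of $\varphi$ times $\xi(\partial v)$. By \eqref{eq:mc1}, the ends with $z$ on a given boundary arc contribute the weight of $\varphi$ times the sum of the values of $c$ at the two ends of that arc.

As the arc varies, each endpoint of the chord at each puncture occurs exactly once. So the total contribution is the weight of $\varphi$ times
\begin{equation}\label{eq:cancel}
\sum_{\text{punctures}}\big(c(y(0))+c(y(1))\big),
\end{equation}
where $y$ is the chord at the puncture, and each $c$ belongs to the brane on which it is evaluated.

The ends of type (I) at which a strip breaks off apply $\n_1$ at one puncture of a rigid curve. By \eqref{eq:cancel}, the ends of type (II) apply $C$ in the same way. We conclude:

\medskip
\noindent$(*)$ \emph{Except for the equation for $\n_1^2$, every identity obtained by counting the ends of these moduli spaces holds for branes of arbitrary values, once $\n_1$ is replaced by $\m_1=\n_1+C$.}
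\medskip

\begin{proof}[Proof of Proposition \ref{prop:floer}]
Statement $(*)$ gives the $\AI$ relations with at least two inputs. It also gives $\m_1e_Y=0$ and the homotopies in (2).

For strips of index two, Lemma \ref{lem:ends} and \eqref{eq:cancel} give
$$\n_1^2+\n_1C+C\n_1+D=0,$$
where $D$ multiplies a chord $y$ by the sum of the weighted counts of discs in $\N_2$ over $y(0)$ and over $y(1)$. Hence $\m_1^2=C^2+D$, and \eqref{eq:mc2} shows that this equals $(\lambda_0+\lambda_1)\Id$. None of these arguments requires the coefficient ring to be a field. This proves (1) and (2).

For (3), let $Y$ be a brane of value $\lambda$. Let $\mathcal G$ be the full subcategory on $T_1,\dots,T_r$, and let $\mathcal Y^l$ and $\mathcal Y^r$ be the left and right Yoneda modules of $Y$ over $\mathcal G$. The operations $\m_k$ give a chain map
$$\m:\mathcal Y^r\otimes_{\mathcal G}\mathcal Y^l\to CF(Y,Y).$$
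By $(*)$, the discs with two outputs define a closed bimodule map $\Delta$ from the diagonal bimodule of $\mathcal G$ to $\mathcal Y^l\otimes\mathcal Y^r$. Again by $(*)$, the annuli give the Cardy relation \cite[Proposition 1.3]{Ab}, \cite[Section 2]{Sh}:
$$\CO^0\circ\OC=H(\m)\circ HH_*(\Delta):\ HH_*(CF(T_i,T_i))\to HF(Y,Y).$$
If $1=\sum_i\OC(a_i)$, it follows that $[e_Y]=\CO^0(1)$ lies in the image of $H(\m)$. By Abouzaid's algebraic lemma \cite[Lemma 1.4]{Ab}, this implies that $Y$ is split-generated by $\mathcal G$.
\end{proof}

\end{document}
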